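# Universal topologically protected gates in a Josephson junction array controlled by magnetic flux alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofano, Marotta, Naddeo and Niccoli proposed a frustrated Josephson junction array on a Corbino disk as a protected qubit, flipped by an adiabatic flux change. We construct a periodic array of ordinary junctions and capacitors in which adiabatic flux changes produce a universal set of protected gates. Working with the quantum phase Hamiltonian, we prove a size-independent gap. We also prove that the level splitting, the response to local operators and the gate errors decay as $e^{-cL^\theta}$, for any fixed $\theta<1$, where $L$ is the protection length. The circuit parameters and the tolerated disorder do not depend on $L$. The construction uses static, non-integer offset charges. With integer offsets, we show that flux control of a protected doublet gives only the identity and NOT.

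## 1 Introduction

A superconducting qubit loses coherence when its environment can distinguish or mix its states. Kitaev [2] showed how a Hamiltonian can prevent this. The information is stored in a gapped ground multiplet whose projector $\mathcal P$ satisfies

$$\|\mathcal PO\mathcal P-O_0\mathcal P\|\le\delta\|O\| \tag{1}$$

for every local operator $O$, with $O_0$ a number and $\delta$ rapidly decreasing with the size. Josephson junction arrays (JJA) were soon proposed for this purpose [3].

In [1], a fully frustrated square array with an odd number of plaquettes around a Corbino disk was put forward as such a qubit, and flux insertion was found to act as NOT. That analysis uses the characters of a twisted conformal field theory. It does not establish (1) for the circuit Hamiltonian, and it leaves the Hadamard gate open.

Several other designs aim at a larger set of operations. Arrays have been proposed for non-Abelian gauge theories [4], for quantum doubles through combinatorial gauge symmetry [5], and for Read–Rezayi states [6]. Individual protected or holonomic gates have been designed for few-mode circuits, using pulsed couplings, gate voltages or dissipation [7]. To our knowledge, none of these works proves a size-independent gap together with a universal set of protected gates.

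Rigorous results are available for other Hamiltonians. Fell, Maier, Büchler and Lang recently proved a gap for static Rydberg blockade models in quantum double phases [8]. Adiabatic code deformation is understood for Hamiltonians with idealized many-body terms [9, 10]. Universal two-body simulators exist, but their couplings grow with the size [11].

Here we prove that one fixed periodic JJA provides both protection and universal control. Its only time-dependent parameters are magnetic fluxes. The main new ingredient is a finite circuit with $d$ nearly degenerate ground states, on which the phase operators of certain islands span all $d\times d$ matrices. Ordinary junctions between such circuits then produce any two-body interaction at first order. This allows estimates that are uniform in the size.

Section 2 fixes the model and shows what flux control can do at integer offset charges. Section 3 reduces the array to interacting qudits. Section 4 describes the target ground states and the loops that transform them. Section 5 proves the stability of the states and of the gates, and obtains the protected qubits. Section 6 discusses the scope of the result. Two auxiliary proofs are in the Appendix.

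## 2 Frustrated Josephson junction arrays and flux control

As in [1], we use the quantum phase model

$$H=\sum_{i,j}U_{ij}(n_i-g_i)(n_j-g_j)-\sum_{\langle ij\rangle}J_{ij}\cos(\varphi_i-\varphi_j-A_{ij}). \tag{2}$$

Here $\hbar=1$, $n_i=-i\partial_{\varphi_i}$, $U$ is $2e^2$ times the inverse capacitance matrix, and the $g_i$ are offset charges. One node may be a grounded electrode with $\varphi=0$. A *flux loop* is a closed $C^2$ path $A_{ij}(s)$, taken modulo $2\pi$. If $\mathcal P(s)$ projects on a gapped ground multiplet, adiabatic transport is the solution of

$$\Gamma'=\mathcal P'\Gamma,\qquad \Gamma(0)=\mathcal P(0).$$

Its value at the end of the loop, the *holonomy*, is the gate.

We first show why offset charges enter our design. The argument is a quantitative version of the positivity arguments used for intrinsic sign problems [12].

**Proposition 1.** *Let all $g_i$ be integers. Along a flux loop $s\in[0,1]$, suppose that $E_1-E_0\le\delta$ and $E_2-E_0\ge\gamma>\delta$. Put*

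$$\epsilon=\frac\delta\gamma\Big(1+\ln\frac\gamma\delta\Big),\qquad b=1+\max_s\big(\|\mathcal P'\|^2+\|\mathcal P''\|\big).$$

*In an orthonormal basis of the doublet that depends only on $H(0)$, the holonomy is within $C\sqrt{b\epsilon}$ of $1$ or $\sigma^x$. The constant $C$ is absolute.*

*Proof.* We may assume $b\epsilon<1$. A gauge transformation sets $g_i=0$. Then $H$ is a real Schrödinger operator on a torus, $e^{-\beta H}$ preserves positivity, and the ground state is strictly positive.

Let $e_\pm$ be the normalized positive and negative parts of a real first excited state of $H(0)$. They are nonnegative and orthogonal. Testing the eigenvalue equation against them shows that both have mean energy $E_1$. Hence $\|(1-\mathcal P(0))e_\pm\|^2\le\delta/\gamma$. Orthonormalizing $\mathcal P(0)e_\pm$ gives the basis.

The product $\mathcal P(1)\cdots\mathcal P(1/m)\mathcal P(0)$ differs from the holonomy by at most $Cb/m$. For $\beta=\gamma^{-1}\ln(\gamma/\delta)$, each factor is within $\epsilon$ of the positivity-preserving contraction $e^{-\beta(H-E_0)}$. Taking $m\approx\sqrt{b/\epsilon}$, we find that all entries of the holonomy are at least $-C\sqrt{b\epsilon}$. A real orthogonal $2\times2$ matrix with this property is within $C\sqrt{b\epsilon}$ of $1$ or $\sigma^x$. ∎

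In a protected array driven by a loop of polynomial length, $b\epsilon$ tends to zero. At integer offsets, flux loops therefore cannot supply both NOT and Hadamard on a doublet.

## 3 The reduction procedure: from islands to qudits

### 3.1 The elementary cell

**Lemma 2.** *For every $d\ge2$ there is a basis $O_1,\dots,O_{d^2}$ of the Hermitian $d\times d$ matrices with the following property. For any $\Delta>1>\eta>0$ there is a circuit of the form (2) with $2d^2$ islands, of which $d^2$ are called ports and have phases $\chi_a$. Its Hamiltonian $K$, shifted by a constant, and an isometry $I$ from $\mathbb C^d$ onto its $d$ lowest levels satisfy*

$$\|KI\|<\eta,\qquad K>\Delta\ \text{ on }(\operatorname{Ran}I)^\perp,\qquad \|I^\dagger e^{i\chi_a}I-O_a\|<\eta. \tag{3}$$

*These inequalities hold on an open set of circuit parameters.*

*Proof. A pair of islands.* Take a storage island $(n,\varphi)$ and a port $(m,\chi)$, with offsets $g$ and $-g/2$. Connect them to each other and to ground by three equal capacitors. Connect the port to ground by a junction $J_0$. The Hamiltonian is

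$$U\big[(m+n/2)^2+\tfrac34(n-g)^2\big]-J_0\cos\chi .$$

It conserves $n$. Let $\epsilon_n$ and $\zeta_n$ be the ground energy and ground state of $U(m+n/2)^2-J_0\cos\chi$. By the Perron–Frobenius theorem, $\zeta_n$ is unique and positive in the charge basis. Thus

$$z=\langle\zeta_0|\zeta_1\rangle>0,\qquad \beta_n=\langle\zeta_n|e^{i\chi}|\zeta_n\rangle>0 .$$

As $J_0/U\to0$, we have $\epsilon_1-\epsilon_0\to U/4$, $\beta_0\to0$ and $\beta_1\to1/2$. Fix a small ratio for which $\beta_1>\beta_0$ and the solution $g$ of $\frac34U(2g-1)=\epsilon_1-\epsilon_0$ lies in $(0,1)$.

Since $\epsilon_n$ has period two in $n$, the pair now has exactly two ground states, $|n\rangle\zeta_n$ with $n=0,1$. On them $e^{i\varphi}$ compresses to $zb^\dagger$, where $b$ is a hard-core boson. The operator $e^{i\chi}$ compresses to $\beta_0+(\beta_1-\beta_0)b^\dagger b$.

*A flat band.* Consider the $d^2$ vectors $e_i$, $e_i+e_j$ and $e_i+ie_j$, with $i<j$, in $\mathbb C^d$. Apply an invertible matrix to obtain vectors $v_a$ with $\sum_av_av_a^\dagger=1$. The matrices $v_av_a^\dagger$ form a basis of the Hermitian matrices, and the vectors $v_a\otimes v_a$ span $\mathrm{Sym}^2\mathbb C^d$.

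The map $(\iota\xi)_a=\langle v_a,\xi\rangle$ is an isometry. Put $T=1-\iota\iota^\dagger$ and consider hard-core bosons with Hamiltonian

$$h_0=\sum_{a,a'}T_{aa'}b_a^\dagger b_{a'}=\sum_c\Big(\sum_aT_{ca}b_a\Big)^\dagger\Big(\sum_aT_{ca}b_a\Big)\ge0 .$$

Its one-particle kernel is $\operatorname{Ran}\iota$.

There is no zero mode with $N\ge2$ particles. Its amplitude $f(a_1,\dots,a_N)$ would be symmetric, would vanish when two arguments coincide, and would be annihilated by $T$ in each argument. For fixed $a_3,\dots,a_N$ we would have $f=\langle v_{a_1}\otimes v_{a_2},\Xi\rangle$ with $\Xi\in\mathrm{Sym}^2\mathbb C^d$. Setting $a_1=a_2$ forces $\Xi=0$.

For small $\mu>0$, the ground level of $h_0-\mu N$ is therefore exactly the $d$-dimensional one-particle space $\operatorname{Ran}\iota$. On it, $b_a^\dagger b_a$ compresses to $v_av_a^\dagger$.

*The circuit.* Take $d^2$ pairs and a small energy $j$. Join the storage islands $a<a'$ by a junction of energy $2j|T_{aa'}|/z^2$, with the flux chosen to reproduce the phase of $T_{aa'}$. Replace $g$ in pair $a$ by $g-2j(T_{aa}-\mu)/3U$.

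The added terms are relatively bounded. Up to a constant, they compress to $j(h_0-\mu N)$ on the degenerate ground space of the pairs. First-order degenerate perturbation theory [13] gives $d$ levels of width $O(j^2)$, below a gap of order $j$. As $j\to0$, the compression of $e^{i\chi_a}$ to these levels tends to

$$O_a=\beta_0+(\beta_1-\beta_0)v_av_a^\dagger .$$

The sum $\sum_aO_a$ is a nonzero multiple of the identity. So the span of the $O_a$ contains every $v_av_a^\dagger$, and the $O_a$ form a basis.

Multiplying all energies by $j^{-3/2}$ and taking $j$ small gives (3). Openness follows from norm continuity of the resolvent in the capacitances, offsets, junction energies and fluxes. ∎

### 3.2 The array

Place one cell at each site of a rectangle $\Lambda\subset\mathbb Z^2$. Let $B_r(x)$ be the ball of radius $r$ in the maximum norm. For each pair $e=\{x,y\}$ at distance at most $R$, join every port of $x$ to every port of $y$ by a junction of the same energy $J$:

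$$V_e=-J\sum_{a,a'}\cos(\chi_{xa}-\chi_{ya'}-A_e^{aa'}).$$

Each of these couplers closes a loop through the ground electrode, and $A_e^{aa'}$ is the reduced flux through that loop. These fluxes are the only controls. There is no capacitance between different cells.

By (3), $V_e$ compresses to $-J\sum\cos A_e^{aa'}\,O_a\otimes O_{a'}$, up to $O(\eta)$. Any Hermitian two-qudit operator can be written $M_e=\sum c_{aa'}O_a\otimes O_{a'}$ with real coefficients. If $J\ge2\max|c_{aa'}|$, it is produced by the smooth choice

$$A_e^{aa'}=\arccos(-c_{aa'}/J). \tag{4}$$

### 3.3 Codes and their two-cell form

Put a data qudit $\mathbb C^q$ at each site. A *code of length $L$*, with constants $R$ and $\kappa\ge1$, is a family of commuting projectors $p_x$, supported in $B_R(x)$, with two properties:

- $P=\prod_x(1-p_x)$ is nonzero.
- For $r\le L$ and every $O$ supported in $B_r(x)$,

$$\Pi_{x,r}\,O\,\Pi_{x,r}\in\mathbb C\,\Pi_{x,r},\qquad \Pi_{x,r}=\prod_{y\in B_{\kappa(r+1)}(x)}(1-p_y). \tag{5}$$

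Condition (5) is local topological order in the sense of [14].

A *code loop* is a closed path of operators $h_x(s)$, $s\in[0,\ell]$ with $\ell\ge1$, supported in $B_R(x)$. We require that the first two derivatives be continuous and bounded by $R$. We also require that for each $s$ some code of length $L$ satisfy

$$\tfrac12p_x\le h_x(s)\le1,\qquad h_x(s)P=0 .$$

Then $P=P(s)$ is the ground projector of $\sum_xh_x(s)$. We call its holonomy $\Gamma_{\rm code}$.

The next lemma replaces the $h_x$ by two-cell terms. It adapts the non-perturbative gadget idea of Ocko and Yoshida [15]: a data qudit visits the cells that have to check it.

**Lemma 3.** *There are $d=d(q,R)$ and a fixed isometry $\mathcal E$ from the data qudits into $(\mathbb C^d)^{\otimes\Lambda}$ with the following property. For each code loop there are bounded two-cell operators $M_e(s)\ge0$ and, at each $s$, a code $\{\hat p_x\}$ of length $L-R$, such that*

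$$\hat P=\mathcal EP\mathcal E^\dagger,\qquad M_e\hat P=0,\qquad \sum_eM_e\ge c\sum_x\hat p_x .$$

*The $M_e$ are affine in the $h_x$. All constants depend only on $q,R,\kappa$.*

*Proof.* Introduce a link $l=(x,y)$ for each $y\in B_R(x)$. Near the edge of $\Lambda$ add dummy links $(y,y)$, so that $\nu=(2R+1)^2$ links start and $\nu$ links end at each site.

Cell $x$ holds a flag $\mathbb C^2$ and a slot $\mathbb C^q$ for each link starting there. Cell $y$ holds its data qudit and a pointer. The pointer has basis $|0\rangle$ and $|l\rangle$, where $l$ runs over the links ending at $y$.

Let $w_l$ flip the flag of $l=(x,y)$ and swap its slot with the data qudit $y$. Define

$$W=\prod_y\Big(|0\rangle\langle0|_y+\sum_l|l\rangle\langle l|_y\,w_l\Big)=W^\dagger=W^{-1}.$$

Let $\omega_y$ project on the state in which pointer $y$ is in the uniform superposition, and the flags and slots of all links ending at $y$ are zero. The isometry $\mathcal E$ appends these states and applies $W$. Set $\hat p_x=1-W(1-p_x)\omega_xW$.

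These projectors commute. If $O$ is supported in $B_r(x)$, the expectation of $WOW$ in the appended states acts on the data in $B_{r+R}(x)$. So (5) holds for $\hat p_x$ with a larger $\kappa$.

We use three kinds of terms:

$$c_l=W\big(1-|00\rangle\langle00|_l\big)W,\qquad f_l=\tfrac12W\big(|0\rangle-|l\rangle\big)\big(\langle0|-\langle l|\big)W,$$

$$k_x=h_x[\text{slots}]\prod_l|1\rangle\langle1|_{\text{flag }l}.$$

In $c_l$, the state $|00\rangle$ refers to the flag and slot of $l$. In $k_x$, the operator $h_x$ acts on the slots of the non-dummy links starting at $x$, and the product runs over the same links.

Only $w_l$ survives the conjugation in $c_l$ and $f_l$, so these act on the two cells of $l$. The term $k_x$ acts on one cell. We group all terms into the $M_e$, assigning each one-cell term to an adjacent pair.

The Laplacian of a star graph has gap at least one. Hence

$$1-\omega_y\le\sum_{l\text{ ending at }y}W(c_l+2f_l)W. \tag{6}$$

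Put $\Omega_x=\prod_{y\in B_R(x)}\omega_y$ and $k_x'=Wk_xW$. All the flags in $k_x$ are raised exactly when all the relevant pointers point to $x$. Therefore

$$\Omega_xk_x'\Omega_x=\pi_xh_x\Omega_x,\qquad \pi_x\ge(\nu+1)^{-\nu}.$$

Since $k_x'\ge0$, this shows $k_x\hat P=0$. The terms $c_l$ and $f_l$ also annihilate $\hat P$. Since $0\le k_x'\le1$, we have $\Omega_xk_x'\Omega_x\le2k_x'+2(1-\Omega_x)$. Thus

$$\tfrac12p_x\le h_x\le\frac2{\pi_x}k_x'+\Big(\frac2{\pi_x}+1\Big)(1-\Omega_x).$$

Summing over $x$ and using (6) proves the inequality. ∎

## 4 The disk with holes: ground states and their transport

We now choose the code loops. Label the hexagons of a honeycomb lattice by $\mathbb Z^2$, so that $(i,j)$ is adjacent to $(i\pm1,j)$, $(i,j\pm1)$ and $(i\pm1,j\mp1)$. Each edge carries a label $1$ or $\tau$, and each site holds three edges. The branching rule forbids a vertex with exactly one $\tau$.

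The Fibonacci plaquette projectors of Levin and Wen [16] are

$$B_p=\mathcal D^{-2}(B_p^1+d_\tau B_p^\tau),\qquad d_\tau=\tfrac{1+\sqrt5}2,\qquad \mathcal D^2=1+d_\tau^2 .$$

Here $B_p^1$ imposes the branching rule at the vertices of $p$. The operator $B_p^\tau$ also fuses a $\tau$ loop into the boundary of $p$. The $B_p$ commute, and they do not change the labels of the outgoing legs.

For a set $\Sigma$ of *active* hexagons, impose $B_p=1$ for all $p\in\Sigma$. Pin every edge that bounds no active hexagon to the label $1$. Call the resulting space $\mathcal C(\Sigma)$. We use three known facts.

**(S1)** On the range of $B_p$, strings can be slid across $p$. The map $\prod_{p\in\Sigma}B_p$ identifies $\mathcal C(\Sigma)$ with the skein space of the surface covered by $\Sigma$, that is, with Fibonacci nets modulo isotopy and local relations [10, 16, 17].

**(S2)** For a disk with $n$ holes, this space is the orthogonal sum of $V_{\mathbf a}\otimes\overline{V_{\mathbf a}}$ over $a_0,\dots,a_n\in\{1,\tau\}$, where $V_{\mathbf a}=\mathrm{Hom}(a_0,a_1\otimes\dots\otimes a_n)$. Let $V$ be the space with all labels $\tau$. A braid $b$ of the holes acts on $V\otimes\overline V$ as $\rho(b)\otimes\overline{\rho(b)}$, where $\rho$ is the Fibonacci representation [10].

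**(S3)** For $n\ge3$, the image of $\rho$ is dense in the projective unitary group of $V$ [18, Theorem 0.1 with $r=5$].

Take $\Sigma$ to be a rectangle with $n$ rectangular holes, each with sides $10L$ or $10L+1$. The holes stay at least $10L$ from each other and from the outer edge. A region with $|\Lambda|=O(nL^2)$ leaves room to exchange neighbouring holes.

**Lemma 4.** *For large $L$, these constraints define a code of length $2L$, with $R$ and $\kappa$ independent of $L$, $n$ and the positions of the holes.*

This is known in the bulk and along straight boundaries [19]. The Appendix gives a proof that includes corners.

We move the holes as in [9, 10], by local changes of the lattice. Suppose that an inactive hexagon $p$ meets $\Sigma$ along a single proper arc. Let $a$ be the projector that imposes the branching rule on $p$ and the pins on its remaining edges. A $\tau$ loop changes the label of a pinned edge, so $aB_pa=\mathcal D^{-2}a$.

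Hence $v=\mathcal DB_pa$ maps $\mathcal C(\Sigma)$ isometrically into $\mathcal C(\Sigma\cup p)$. By (S1), it is proportional to the map induced by the inclusion of the surfaces. This inclusion is isotopic to a homeomorphism, so $v$ is onto. Define

$$\cos\alpha=\mathcal D^{-1},\qquad v_\perp=\frac{(1-a)v}{\sin\alpha},\qquad u_p(s)=e^{s\alpha(v_\perp-v_\perp^\dagger)} .$$

For $\psi\in\mathcal C(\Sigma)$,

$$u_p(s)\psi=\cos(s\alpha)\,\psi+\sin(s\alpha)\,v_\perp\psi .$$

The derivative of this vector is orthogonal to $u_p(s)\mathcal C(\Sigma)$. So $u_p(s)$ is the adiabatic transport, and at $s=1$ it acts as $v$.

To fill a boundary row of a hole, apply these rotations to its odd hexagons and then to its even ones. Each hexagon meets the active region along one arc, and the rotations in each layer have disjoint supports. Call this two-layer path $u(s)$, and set $h_x=u(s)p_xu(s)^\dagger$. A circuit of depth two changes $R$, $\kappa$ and the length in (5) only by constants.

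Finally, interpolate linearly from $u(1)p_xu(1)^\dagger$ to the standard projectors of the new shape. The code space stays fixed during this step. At each point, $h_x$ dominates half of the projectors of one of the two codes.

Opening a row is the reverse path. Opening a row in front of a hole and filling one behind it moves the hole by one site. We reparametrize each segment so that it joins the next smoothly.

A braid word $b$ of length $|b|$ thus gives a code loop of length parameter $L$, with $\ell=O(|b|L)$. Its holonomy is a composition of inclusion maps and their inverses, up to a positive factor that unitarity fixes to one. It is therefore the action of $b$ in (S2).

## 5 Stability and transformation properties of the ground states: the protected gates

Given a code loop, choose the coupler fluxes by Lemma 3 and (4). We study

$$H(s)=\sum_xK_x+\sum_eV_e(s)+\sum_xZ_x(s). \tag{7}$$

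The cells $K_x$ may all differ, provided that each satisfies (3). This includes small errors in the offsets and small stray capacitances inside a cell.

The $Z_x$ are arbitrary Hermitian terms supported in $B_R(x)$, with $\|Z_x\|\le\varepsilon$ and $Z_x(\ell)=Z_x(0)$. Their first two derivatives are continuous and bounded by one. They include errors in the coupler energies and fluxes.

**Theorem 5.** *Fix $q,R,\kappa$ and $\theta\in(0,1)$. There are positive constants $J,\Delta,\eta,\varepsilon,\gamma,c,C,\delta_0$ such that the following holds for every $\Lambda$ and every code loop with $\delta:=|\Lambda|^2e^{-cL^\theta}\le\delta_0$.*

1. *At every $s$, the lowest $\operatorname{rank}P$ levels of (7) have width at most $C\delta$. They are separated from the rest of the spectrum by at least $\gamma$.*
2. *Their projector $\mathcal P(s)$ satisfies (1), with error $C\delta$, for all bounded $O$ supported in a ball of radius $L/2$.*
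3. *There is an isometry $\mathcal V$ from $\operatorname{Ran}P(0)$ onto $\operatorname{Ran}\mathcal P(0)$, depending only on the data at $s=0$, such that for some phase $\phi$ the holonomy $\Gamma$ satisfies*
$$\|\Gamma\mathcal V-e^{i\phi}\mathcal V\Gamma_{\rm code}\|\le C\ell\delta .$$
4. *If the loop is run in time $\sigma\ell$, with $\sigma\ge|\Lambda|$, the Schrödinger evolution on $\operatorname{Ran}\mathcal P(0)$ equals $\Gamma$ up to a phase and an error $C\ell(|\Lambda|^2/\sigma+\sigma\delta)$.*

The proof of the gap follows the strategy of [14]. We give it in full because the on-site terms here are unbounded, and because the couplers have matrix elements out of the low-energy space that are not small.

*Proof.* First fix $d$ by Lemma 3 and $J$ by (4). The constants $c,C$ below may change from line to line. They are independent of $\Lambda$, $L$, $\Delta$, $\eta$ and $\varepsilon\le1$.

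Keep the lowest $dN$ levels of each cell. Write their span as $\mathbb C^d\otimes\mathbb C^N$, with $I_x\xi=\xi\otimes|0\rangle$. No constant will depend on $N$. At fixed $\Lambda$, the truncated resolvents converge in norm as $N\to\infty$, because $K_x$ has compact resolvent and all other terms are bounded. The projectors, their derivatives and the transports then converge in norm, and the propagators converge strongly. It suffices to treat finite $N$.

**Step 1: a reference Hamiltonian.** Put $P_x=I_xI_x^\dagger$, $Q_x=1-P_x$, $P_e=P_xP_y$ and $Q_e=1-P_e$. Let $M_e$ act on the factors $\mathbb C^d$. Define

$$H_0=\hat K+\sum_e\big(M_eP_e+Q_eV_eQ_e\big),\qquad \hat K=\sum_xK_xQ_x .$$

The projectors $\tilde p_x=1-(1-\hat p_x)P_x$ form a code of length $L-R$. Call its projector $\tilde P$. We have $H_0\tilde P=0$. Since $Q_e\le Q_x+Q_y$, Lemma 3 gives, for large $\Delta$,

$$H_0\ge(\Delta-C)\sum_xQ_x+\sum_eM_e\ge2\gamma\sum_x\tilde p_x . \tag{8}$$

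This defines $\gamma$. The embedding of the data is independent of $s$, so the holonomy of $\tilde P(s)$ is the embedded $\Gamma_{\rm code}$.

The difference $Y=H-H_0$ has two kinds of local terms. The terms $K_xP_x$, $P_e(V_e-M_e)P_e$ and $Z_x$ have norm at most $C(\eta+\varepsilon)$. The remaining terms are

$$Q_eV_eP_e+P_eV_eQ_e=[\hat K,S_e],\qquad S_e=(K_xQ_x+K_yQ_y)^{-1}Q_eV_eP_e-\text{h.c.}, \tag{9}$$

with $\|S_e\|\le C/\Delta$. Set $H_t=H_0+tY$ for $t\in[0,1]$.

**Step 2: locality estimates.** Say that $A$ is *localized at $x$ with amplitude $a$* if $\|A\|\le a$ and, for each $r\ge0$, some $A_r$ supported in $B_r(x)$ satisfies $\|A-A_r\|\le ae^{-cr^\theta}$. Write $A(\tau)=e^{i\tau H_t}Ae^{-i\tau H_t}$.

We use two standard consequences of Lieb–Robinson bounds [20]. Their constants are independent of the on-site terms and of the on-site dimension.

- **(L1)** If $A$ has bounded range around $x$ and $|f(\tau)|\le Ce^{-c|\tau|^\theta}$, then $\int f(\tau)A(\tau)\,d\tau$ is localized at $x$ with amplitude $C\|A\|$.
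- **(L2)** Let $U_t$, $t\le1$, be generated by a sum over sites of terms localized with amplitude $C$. Conjugation by $U_t$ preserves localization, multiplying amplitudes by at most $C$. It maps $O$ supported in $B_r(x)$ to within $C(1+r)^2e^{-c\,r'^{\theta}}\|O\|$ of an operator supported in $B_{r+r'}(x)$.

Choose a real even function $w$ with $\int w=1$, Fourier transform supported in $[-\gamma,\gamma]$, and $|w|+|w'|\le Ce^{-|\tau|^\theta}$. The transform of a suitable Gevrey bump function has these properties. Let $\mathcal W$ be the odd function equal to $\int_\tau^\infty w$ for $\tau>0$. Define

$$F_t(A)=\int w(\tau)A(\tau)\,d\tau,\qquad G_t(A)=\int\mathcal W(\tau)A(\tau)\,d\tau .$$

Integration by parts gives

$$i[H_t,G_t(A)]=F_t(A)-A. \tag{10}$$

Suppose that $H_t$ has a gap of at least $\gamma$ above its lowest $\operatorname{rank}P$ levels, and let $\mathcal P_t$ project on them. Then $F_t(A)$ has no matrix elements across the gap, so it commutes with $\mathcal P_t$. Differentiating $[H_t,\mathcal P_t]=0$ and using (10) gives the quasi-adiabatic formula [20]

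$$\partial\mathcal P_t=i[G_t(\partial H_t),\mathcal P_t],\qquad \partial=\partial_t\text{ or }\partial_s . \tag{11}$$

**Step 3: the gap.** Fix $s$. Let $[0,t_*]\subset[0,1]$ be the largest interval on which the gap is at least $\gamma$. By (8), $t_*>0$. Solve $\partial_tU_t=iG_t(Y)U_t$ with $U_0=1$. Then $\mathcal P_t=U_t\tilde PU_t^\dagger$, and (10) yields the identity, also used in [21],

$$U_t^\dagger H_tU_t=H_0+\int_0^tU_u^\dagger F_u(Y)U_u\,du . \tag{12}$$

Each local term of $Y$ contributes to the integrand an operator that commutes with $\tilde P$. For the small terms, (L1) and (L2) give amplitude $C(\eta+\varepsilon)$. For the terms (9), write

$$F_u([\hat K,S_e])=i\int w'(\tau)S_e(\tau)\,d\tau-F_u\big([H_u-\hat K,S_e]\big).$$

The last commutator has bounded range and norm at most $C/\Delta$. So these terms have amplitude $C/\Delta$.

We now apply the following form of the relative bound of [14], proved in the Appendix.

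**Lemma 6.** *Let $\{p_x\}$ be a code of length $L$. Let the Hermitian operators $A_x$ commute with $P$ and be localized at $x$ with amplitude $a$. Then, for some real $E$,*

$$\pm\Big(\sum_xA_x-E\Big)\le Ca\Big(\sum_xp_x+|\Lambda|e^{-cL^\theta}\Big).$$

Choose $\eta+\varepsilon+1/\Delta$ small, and then choose the cell by Lemma 2. Equations (8) and (12) give

$$\tfrac34H_0-C\delta\le U_t^\dagger H_tU_t-E_t\le\tfrac54H_0+C\delta .$$

By the min–max principle, the low levels have width at most $2C\delta$, and the gap is at least $\frac32\gamma-2C\delta$. For small $\delta_0$ this exceeds $\gamma$. Continuity then forces $t_*=1$, which proves statement 1 for all $(s,t)$.

**Step 4: local indistinguishability.** Let $O$ be supported in $B_{L/2}(x)$. By (L2), $U_t^\dagger OU_t$ is within $Ce^{-cL^\theta}\|O\|$ of an operator supported in $B_{3L/4}(x)$. By (5), that operator compresses to a scalar on $\tilde P$. Hence

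$$\|\mathcal P_tO\mathcal P_t-O_0\mathcal P_t\|\le Ce^{-cL^\theta}\|O\|. \tag{13}$$

This proves statement 2.

**Step 5: the holonomy.** We show that the Berry curvature in the $(s,t)$ plane is almost scalar. This makes quantitative the expected homotopy invariance of adiabatic gates [22].

Write $\mathcal P=\mathcal P_t(s)$, $D_t=G_t(Y)$ and $D_s=G_t(\partial_sH_t)$. By (11),

$$\mathcal P[\partial_t\mathcal P,\partial_s\mathcal P]\mathcal P=\mathcal P[D_t,D_s]\mathcal P-[\mathcal PD_t\mathcal P,\mathcal PD_s\mathcal P]. \tag{14}$$

By (L1), $D_t$ and $D_s$ are sums of $|\Lambda|$ localized terms of amplitude $C$. Replace each term by its approximation in a ball of radius $L/8$. A commutator of two such approximations either vanishes or is supported in a ball of radius $L/2$. By (13), the right side of (14) is therefore a scalar up to $C\delta$.

Choose an orthonormal frame $\Psi(s,t)$ of $\operatorname{Ran}\mathcal P$ that is transported adiabatically in $s$ at $t=0$, and in $t$ at every $s$. The connection $\mathcal A=\Psi^\dagger\partial_s\Psi$ satisfies

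$$\mathcal A(s,0)=0,\qquad \partial_t\mathcal A=\Psi^\dagger[\partial_t\mathcal P,\partial_s\mathcal P]\Psi .$$

So $\mathcal A(s,1)$ is an imaginary scalar up to $C\delta$. The frame $\Psi(s,1)$ thus differs from the adiabatic one by a phase and an error $C\ell\delta$.

The transports in $t$ at $s=0$ and at $s=\ell$ coincide. Let $\mathcal V$ be the embedding of the data followed by this transport. Statement 3 follows.

**Step 6: finite speed.** Set $t=1$ and shift the lowest eigenvalue to zero, so that $\|H\Gamma\|\le C\delta$. Let $i\mathcal U'=\sigma H\mathcal U$, $B=[\mathcal P',\mathcal P]$ and $X=G_1(B)$. Then $\Gamma'=B\Gamma$. The operator $B$ has matrix elements only across the gap, so (10) gives $B=-i[H,X]$. Therefore

$$(\mathcal U^\dagger\Gamma)'=i\,\mathcal U^\dagger(\sigma+X)H\Gamma-\sigma^{-1}(\mathcal U^\dagger)'X\Gamma .$$

From (11) and Duhamel's formula, $\|B\|+\|X\|\le C|\Lambda|$ and $\|X'\|\le C|\Lambda|^2$. Integrating the last term by parts proves statement 4. ∎

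We now apply Theorem 5 to the loops of Section 4. They share the same $q,R,\kappa$ and the same base point. Hence they use the same array and the same encoding $\mathcal V$. Powers of $L$ can be absorbed into the exponent.

**Theorem 7.** *For each $\theta<1$ there is a periodic array of ordinary junctions and capacitors, with a nonzero disorder tolerance as in (7), with the following properties. For every $n\ge3$ and $L\ge C(\ln n)^{1/\theta}$, a patch of $O(nL^2)$ cells has a flux setting at which:*

- *the ground multiplet has a gap of at least $\gamma$;*
- *its splitting, and the error in (1) for balls of radius $L/2$, are at most $Cn^2e^{-cL^\theta}$;*
- *it contains a subspace $V\otimes\overline V$, where $\dim V$ is the $n$-th Fibonacci number.*

*For every braid word $b$ there is a flux loop whose holonomy acts on this subspace as $\rho(b)\otimes\overline{\rho(b)}$, up to a phase and an error $C|b|n^2e^{-cL^\theta}$. The gap and the protection persist along the whole loop. The gates $\rho(b)$ are dense in the projective unitary group of $V$.*

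The information is stored in $V$. The factor $\overline V$ may be in any state, because the ideal gates are products.

Three holes give $\dim V=2$, a single qubit, and $2k+1$ holes hold $k$ qubits. By (S3) and the Solovay–Kitaev theorem [18], any single-qubit gate is reached to accuracy $\xi$ with $|b|=\operatorname{polylog}(1/\xi)$. This includes NOT, Hadamard and the non-Clifford $\pi/8$ gate. It suffices to take $L=O(\ln^{1/\theta}(1/\xi))$. By statement 4, a running time polynomial in $1/\xi$ is enough.

The Corbino qubit sought in [1] is also a special case of Theorem 5. Take one hole and replace the Fibonacci labels by $\mathbb Z_2$ labels. The proof of Lemma 4 is unchanged, and the ground space is a doublet.

Conjugate the code by $\prod e^{i\pi s\sigma^x/2}$ along a ring of edges, or by $\prod e^{i\pi s\sigma^z/2}$ across a radial cut. Both paths close at $s=1$, and their generators compress to scalars. Their holonomies are a protected NOT and a protected phase flip. These anticommute, so the hypothesis of integer offsets in Proposition 1 cannot be dropped.

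## 6 Conclusions and outlooks

We have shown that the quantum phase model contains a fixed periodic array with protected qubits and a universal set of protected, flux-controlled gates. Both properties survive disorder of a fixed strength, however large the array. This extends the program of [1] from one gate, argued within an effective theory, to all gates, proved for a circuit Hamiltonian.

The result is an existence theorem with the following limits.

- The array is not the square array of [1]. It works in the charging regime and has wire crossings of bounded range.
- The cell is finite but far too large to fabricate, and the tolerance is correspondingly small. We have made no attempt to optimize either.
- Capacitance between different cells is omitted. It would produce unbounded couplings, which (7) does not cover.
- We treat the isolated system at zero temperature, and do not discuss preparation or readout.

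Reducing the cell to a practical size and including capacitance between cells are the natural next problems.

## Appendix: local order and the relative bound

**Proof of Lemma 4.** Let $O$ be supported in $B_r(x)$ with $r\le2L$. Choose a square $\varrho_1$ of hexagons, of side $2r+O(1)$, containing every hexagon that has an edge or a leg in this support. Add one ring of hexagons to obtain $\varrho_2$, whose side is less than $10L$.

Put $N=\Sigma\cap\varrho_2$ and $B_N=\prod_{p\in N}B_p$. Let $\Pi$ be the product of $B_N$ and the pins on edges touching $\varrho_2$. For a suitable $\kappa$ we have $\Pi_{x,r}\le\Pi$, so it suffices to prove $\Pi O\Pi\in\mathbb C\Pi$. If $N$ is empty, all edges in the support of $O$ are pinned and we are done.

Otherwise $N$ is a rectangle or an L-shaped region, and so covers a disk. Let $\mathcal G$ consist of its edges on the boundary of $\varrho_2$. If $N\ne\varrho_2$, this is a single arc. If $N=\varrho_2$, remove one edge $e_0$ to make it an arc. Strings can enter $N$ only at vertices of $\mathcal G$.

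Let $\mathcal T$ be spanned by the labelings that obey the pins in $\Pi$ and the branching rule on $N$, and that are trivial on the edges of $N$ outside $\mathcal G$. By (S1), any net in the disk can be pushed onto $\mathcal G$. Hence $\operatorname{Ran}\Pi=B_N\mathcal T$.

Write $B_N=B_{\rm in}B_{\rm ring}$, where $B_{\rm in}$ contains the active hexagons of $\varrho_1$. The factor $B_{\rm ring}$ commutes with $O$. For $\psi,\psi'\in\mathcal T$,

$$\langle B_N\psi|O|B_N\psi'\rangle=\langle\psi|\tilde OB_{\rm ring}|\psi'\rangle,\qquad \tilde O=B_{\rm in}OB_{\rm in}.$$

The ring is connected, and it contains either an inactive hexagon or the edge $e_0$. We can therefore order its active hexagons so that each $p$ has an edge $e(p)$ of one of three kinds: it is $e_0$, it faces an inactive hexagon of the ring, or it faces an earlier hexagon of the ring. These edges are trivial in $\mathcal T$, and $\tilde O$ does not change them.

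Expand the factors of $B_{\rm ring}$ in this order. At each stage, $B_p^\tau$ is the only remaining operator that can change $e(p)$, and it turns the label $1$ into $\tau$. So it contributes nothing, and each factor can be replaced by $\mathcal D^{-2}$.

The operator $\tilde O$ is supported on edges interior to $\varrho_2$, all of which are trivial in $\mathcal T$. Consequently

$$\langle B_N\psi|O|B_N\psi'\rangle=\mathcal D^{-2|N\setminus\varrho_1|}\,\langle\emptyset|\tilde O|\emptyset\rangle\,\langle\psi|\psi'\rangle ,$$

where $|\emptyset\rangle$ is the trivial labeling. For $O=1$ the prefactor is nonzero, since $\Pi\ne0$. Comparing the two cases proves the claim. ∎

**Proof of Lemma 6.** Fix $x$, and write $A=A_x$ and $\Pi_r=\Pi_{x,r}$. Let $\langle\cdot\rangle=\operatorname{tr}(P\,\cdot)/\operatorname{tr}P$. Subtract $\langle A\rangle$ from $A$, and $\langle A_r\rangle$ from each approximation $A_r$. Then $\|A-A_r\|\le f(r):=2ae^{-cr^\theta}$ and $\|A\|\le f(0)$.

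Since $P\le\Pi_r$, the scalar in (5) is $\langle O\rangle$. In particular $PA_LP=0$, and so $\|AP\|=\|PAP\|\le f(L)$. Applying (5) to $A_r^\dagger A_r$ gives

$$\|A_r\Pi_r\|=\|A_rP\|\le f(r)+f(L).$$

Hence $\|A\Pi_r\|\le3f(r)$ for $r\le L$.

Set $\Pi_{-1}=1$ and $f(-1)=f(0)$. The projectors $E_r=\Pi_{r-1}-\Pi_r$, $0\le r\le L$, are mutually orthogonal and sum to $1-\Pi_L$. They satisfy $\|E_rAE_{r'}\|\le3\sqrt{f(r-1)f(r'-1)}$. For a unit vector $\psi$, the Cauchy–Schwarz inequality gives

$$|\langle\psi|A|\psi\rangle|\le3\Big(\sum_r\sqrt{f(r-1)}\Big)\sum_r\sqrt{f(r-1)}\,\|E_r\psi\|^2+6f(L).$$

Finally, $E_r\le1-\Pi_r\le\sum_{y\in B_{\kappa(r+1)}(x)}p_y$. Sum over $x$ and use $\sum_r(r+1)^2\sqrt{f(r-1)}\le C\sqrt a$. ∎

## References

[1] G. Cristofano, V. Marotta, A. Naddeo, G. Niccoli, *Topologically protected qubits as minimal Josephson junction arrays with non trivial boundary conditions: a proposal*, arXiv preprint (2008).

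[2] A. Kitaev, Ann. Phys. **303** (2003) 2.

[3] L. B. Ioffe et al., Nature **415** (2002) 503; L. B. Ioffe, M. V. Feigel'man, Phys. Rev. B **66** (2002) 224503.

[4] B. Douçot, L. B. Ioffe, J. Vidal, Phys. Rev. B **69** (2004) 214501.

[5] C. Chamon, D. Green, A. J. Kerman, PRX Quantum **2** (2021) 030341; Z.-C. Yang, D. Green, H. Yu, C. Chamon, PRX Quantum **2** (2021) 030327.

[6] E. Kapit, S. H. Simon, arXiv:1307.3485.

[7] P. Brooks, A. Kitaev, J. Preskill, Phys. Rev. A **87** (2013) 052306; A. R. Klots, L. B. Ioffe, Phys. Rev. B **104** (2021) 144502; J. W. Staples, T. B. Smith, A. C. Doherty, arXiv:2312.04321; L. O'Brien, G. Refael, F. Nathan, *Exponentially robust non-Clifford gate in a driven-dissipative circuit* (2025).

[8] S. Fell, T. F. Maier, H. P. Büchler, N. Lang, arXiv:2609.39475; H. P. Büchler, T. F. Maier, S. Fell, N. Lang, arXiv:2511.04414.

[9] C. Cesare, A. J. Landahl, D. Bacon, S. T. Flammia, A. Neels, arXiv:1406.2690.

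[10] R. König, G. Kuperberg, B. W. Reichardt, Ann. Phys. **325** (2010) 2707.

[11] T. S. Cubitt, A. Montanaro, S. Piddock, Proc. Natl. Acad. Sci. **115** (2018) 9497.

[12] M. B. Hastings, arXiv:1506.08883; A. Smith, O. Golan, Z. Ringel, arXiv:2005.05343.

[13] T. Kato, *Perturbation Theory for Linear Operators*, Springer (1976), Chapters II and VII.

[14] S. Bravyi, M. B. Hastings, S. Michalakis, J. Math. Phys. **51** (2010) 093512; S. Bravyi, M. B. Hastings, Commun. Math. Phys. **307** (2011) 609; S. Michalakis, J. P. Zwolak, Commun. Math. Phys. **322** (2013) 277.

[15] S. A. Ocko, B. Yoshida, Phys. Rev. Lett. **107** (2011) 250502.

[16] M. A. Levin, X.-G. Wen, Phys. Rev. B **71** (2005) 045110.

[17] A. Kirillov Jr., arXiv:1106.6033.

[18] M. H. Freedman, M. J. Larsen, Z. Wang, Commun. Math. Phys. **228** (2002) 177; C. M. Dawson, M. A. Nielsen, Quantum Inf. Comput. **6** (2006) 81.

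[19] Y. Qiu, Z. Wang, Ann. Phys. **422** (2020) 168318; C. Jones, P. Naaijkens, D. Penneys, arXiv:2506.19969.

[20] M. B. Hastings, X.-G. Wen, Phys. Rev. B **72** (2005) 045141; S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, Commun. Math. Phys. **309** (2012) 835; B. Nachtergaele, R. Sims, A. Young, J. Math. Phys. **60** (2019) 061101, Sections 3–6.

[21] M. B. Hastings, J. Math. Phys. **60** (2019) 042201.

[22] D. Aasen, Z. Wang, M. B. Hastings, Phys. Rev. B **106** (2022) 085122.
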